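\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Ord}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting phylogenetic networks by random wiring]{Counting phylogenetic networks
with few reticulation vertices by random wiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs, Gittenberger and Mansouri determined the asymptotic number of normal and of
tree-child networks with $n$ vertices and a fixed number $k$ of reticulation vertices.
We give a short elementary proof. The edges of a network are obtained by putting plugs
into sockets, subject to one condition under which the number of outcomes is a
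factorial. A union bound then shows that almost every outcome is a normal network.
The argument treats both classes at once, gives the constant in closed form, and
remains valid for $k=o(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this note is the number of \emph{phylogenetic networks} with few
reticulation vertices. Such networks replace phylogenetic trees when lineages can merge
as well as split. Trees were counted by Schr\"oder \cite{Sc} and their number is a
simple product. Our aim is to show that a simple product also accounts for the
asymptotic number of networks.

We first fix the terminology. A phylogenetic network is a directed acyclic graph without
double edges whose vertices are of the following kinds:
\begin{itemize}
\item[(i)] one \emph{root}, with no parent and two children;
\item[(ii)] \emph{tree vertices}, with one parent and two children;
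\item[(iii)] \emph{reticulation vertices}, with two parents and one child;
\item[(iv)] \emph{leaves}, with one parent and no child.
\end{itemize}
It is \emph{vertex-labeled} if its vertex set is $\{1,\dots,n\}$. It is
\emph{leaf-labeled} if only its leaves carry labels, namely $1,\dots,\ell$; such networks
are counted up to isomorphism. A network is \emph{tree-child} \cite{CRV} if each non-leaf
vertex has a child that is not a reticulation vertex. An edge $u\to v$ is a
\emph{shortcut} if a longer directed path also leads from $u$ to $v$, and a tree-child
network without shortcuts is \emph{normal} \cite{Wi}.

We turn to earlier work. McDiarmid, Semple and Welsh \cite{MSW} showed that, for odd $n$,
both classes have $n^{5n/4+{\mathcal O}(n/\log n)}$ vertex-labeled members. Precise
asymptotics for a fixed number $k$ of reticulation vertices are due to Fuchs, Gittenberger
and Mansouri \cite{FGM1} (see also the corrections in \cite{FGM2}). They set up generating
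functions for a family of skeletons and applied singularity analysis; Mansouri \cite{Ma}
extended this to general networks. Fuchs, Huang and Yu \cite{FHY} reproved the tree-child
case with component graphs and found the constant for all $k$.

The most direct previous proof known to us, and the closest to ours, is that of Fuchs,
Steel and Zhang \cite{FSZ}. They showed that $k$ random arcs placed between the edges of a
random tree with $\ell$ leaves almost always produce a normal network, provided that
$k=o(\ell^{1/3})$. Recently, Yu and Zhang \cite{YZ1} reached the range $k=o(\sqrt\ell)$
and showed that it is optimal. Their proof rests on the exact recurrence for tree-child
networks which was conjectured by Pons and Batle \cite{PB} and proved in \cite{LLLLX}
and, more briefly, in \cite{YZ2}.

Let $N_{k,n}$, $T_{k,n}$ and $G_{k,n}$ be the numbers of normal, tree-child and arbitrary
vertex-labeled networks with $n$ vertices, $k$ of them reticulation vertices. We will
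prove the following two theorems, which for fixed $k$ contain Theorems~1 and~2 of
\cite{FGM1}.

\begin{theo}\label{thm-normal}
Let $c_k=\sqrt2/(4^kk!)$. As $n\to\infty$ with $1\le k=o(\sqrt n)$,
\[
N_{k,n}=c_k\bigl(1-(-1)^n\bigr)\left(\frac{\sqrt2}{e}\right)^n n^{n+2k-1}
\left(1+\Ord{\frac{k}{\sqrt n}}\right).
\]
In particular, $c_1=\sqrt2/4$, $c_2=\sqrt2/32$ and $c_3=\sqrt2/384$.
\end{theo}

\begin{theo}\label{thm-tc}
The formula of Theorem~\ref{thm-normal} also holds for $T_{k,n}$ and for $G_{k,n}$.
\end{theo}

\begin{cor}
In this range, the proportion of tree-child networks that are not normal is
${\mathcal O}(k/\sqrt n)$.
\end{cor}

\begin{rem}
The asymptotic formulas are known from the papers above; our contribution is the proof.
It needs no generating functions, no estimates for the shape of a random tree and no
earlier enumeration result. Stirling's formula is the only fact we quote.
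\end{rem}

The ingredients have a history. Building a graph by pairing half-edges is the
configuration model \cite{BC,Bo}, which was used for upper bounds in \cite{MSW}. Removing
one incoming edge of each reticulation vertex to get a tree is the starting point of
\cite{FGM1}, and Weller and Zeh \cite{WZ} used a similar cut to bound the number of
networks. Lemma~\ref{lem-count} adapts Pitman's proof of Cayley's formula \cite{Pi}. The
plan of showing that a random construction is almost always normal is that of \cite{FSZ}.
The difference is that we do not choose the tree first. We generate the tree and the
additional edges together, and then a single formula bounds the probability of every
subgraph that has to be excluded.

Section~\ref{sec-wiring} describes the construction. Theorems~\ref{thm-normal}
and~\ref{thm-tc} are proved in Section~\ref{sec-vl}, and their leaf-labeled counterpart
in Section~\ref{sec-ll}. Section~\ref{sec-con} contains some closing comments.

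\section{Wiring Phylogenetic Networks}\label{sec-wiring}

Call the root and the tree vertices \emph{binary}. Suppose that a network has $n$
vertices, of which $t$ are binary, $k\ge1$ are reticulation vertices and $\ell$ are
leaves, and that it has $s$ edges. Summing out-degrees and in-degrees gives
$s=2t+k=n-1+k$. Hence there are no networks for even $n$, and from now on
\[
n=2t+1,\qquad \ell=t+1-k,\qquad s=2t+k,\qquad 1\le k\le t .
\]
There are $n!/(t!\,k!\,\ell!)$ ways to divide $\{1,\dots,n\}$ into binary vertices,
reticulation vertices and leaves. By symmetry it suffices to study one such division,
which we now fix.

Give each binary vertex two distinguishable \emph{plugs} and each reticulation vertex one
plug, so that there are $s$ plugs. Give every vertex a \emph{main socket}, and every
reticulation vertex in addition a \emph{spare socket}. A \emph{link} is a pair consisting
of a plug and a socket. We view it as an edge from the owner of the plug to the owner of
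the socket, and call it main or spare according to its socket.

\begin{df}
A \emph{wiring} is a set of links such that
\begin{itemize}
\item[(i)] each plug and each spare socket is used exactly once, and each main socket at
most once;
\item[(ii)] the main links contain no directed cycle (loops count as cycles).
\end{itemize}
\end{df}

A graph with in-degrees at most one and no directed cycle is a forest of rooted trees.
So the $s-k=n-1$ main links of a wiring form a spanning tree, whose root owns the only
unused socket. The spare links may still create cycles. We write
$(x)_m=x(x-1)\cdots(x-m+1)$.

\begin{lemma}\label{lem-count}
There are $s!$ wirings. A given set of $m\le s$ links is contained in a uniformly random
wiring with probability at most $1/(s)_m$.
\end{lemma}

\begin{proof}
Let $F$ be a set of $m$ links which is empty or contained in some wiring. It suffices to
show that exactly $(s-m)!$ wirings contain $F$. Fix an order of the plugs and of the
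sockets, and add the missing links one at a time. Suppose that $j\ge1$ plugs are still
free.

If a spare socket is free, take the first one and link it to any of the $j$ free plugs.
(By the assumption on $F$, the plugs do not run out before the spare sockets.)

Otherwise, $s-j-k=n-1-j$ main links are present. They form a forest of $j+1$ trees, whose
roots own the free sockets. Take the first free plug. By (ii), it may be linked to any of
these roots except the root of its own tree.

In both cases there are $j$ choices, and every wiring containing $F$ comes from exactly
one sequence of choices. As $j$ runs from $s-m$ down to $1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem-net}
A wiring without directed cycles and double edges is a network. Every network with the
fixed division of its vertices arises from exactly $2^{t+k}$ wirings.
\end{lemma}

\begin{proof}
Let $\rho$ be the root of the tree of main links. Every vertex can be reached from
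$\rho$, so in an acyclic wiring no link enters $\rho$. Thus $\rho$ has no spare socket.
It is not a leaf either, since $n>1$, and so it is binary. All other sockets and all
plugs are used, which gives the required degrees.

Conversely, a network is turned into a wiring by assigning the two edges leaving each
binary vertex to its plugs, and the two edges entering each reticulation vertex to its
sockets. Condition (ii) holds because the network is acyclic. The $2^{t+k}$ assignments
give different wirings because there are no double edges.
\end{proof}

Consequently, if we put
\begin{equation}\label{def-W}
W_{k,n}=\frac{n!}{t!\,k!\,\ell!}\cdot\frac{s!}{2^{t+k}},
\end{equation}
then $G_{k,n}/W_{k,n}$ is the probability that a random wiring is a network, and
$N_{k,n}/W_{k,n}$ is the probability that it is a normal network.

\section{Counting Vertex-Labeled Normal and Tree-Child Networks}\label{sec-vl}

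We first compare all three counting sequences with $W_{k,n}$ and then evaluate the
bounds.

\begin{prop}\label{prop-bounds}
For all $1\le k\le t$,
\[
(1-\eps)W_{k,n}\le N_{k,n}\le T_{k,n}\le G_{k,n}\le W_{k,n},
\qquad\text{where}\qquad
\eps=\frac{2k^2}{t}+\frac{3k\,2^s}{(t+k)\binom st}.
\]
\end{prop}

\begin{proof}
Only the first inequality remains to be shown. By Lemma~\ref{lem-net}, a wiring is a
normal network unless one of the four events below occurs. We bound their probabilities
by Lemma~\ref{lem-count} and the union bound.

\smallskip
(a) \emph{The plug of a reticulation vertex is linked to a reticulation vertex.} There
are $2k^2$ such links, so the probability is at most $2k^2/s\le k^2/t$.

\smallskip
(b) \emph{Both plugs of a binary vertex are linked to reticulation vertices.} This
includes the case of a double edge. There are at most $t(2k)^2$ such pairs of links, so
the probability is at most $4k^2t/(s)_2\le k^2/t$.

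\smallskip
For the other two events, note that \emph{a path can pass through a given non-leaf vertex
in exactly two ways}: a binary vertex has one socket and two plugs, and a reticulation
vertex has two sockets and one plug. Put
\[
a=t+k-1,\qquad \sigma=\sum_{d=0}^{a}\frac{2^d(a)_d}{(s)_{d+1}} .
\]

(c) \emph{There is a directed cycle.} The cycle contains a spare link, so it can be
written as $r\to v_1\to\cdots\to v_d\to r$ with $d\ge0$, where the last link enters the
spare socket of $r$. There are $k$ choices for $r$, then $(a)_d$ choices for the distinct
non-leaf vertices $v_1,\dots,v_d\ne r$, and $2^d$ ways to pass through them. The cycle
has $d+1$ links, so the probability is at most $k\sigma$.

\smallskip
(d) \emph{The wiring is a network with a shortcut.} Then it contains a link $v_1\to r$
and a path $v_1\to\cdots\to v_d\to r$ with $d\ge2$, where $r$ is a reticulation vertex.
There are at most $k(a)_d$ choices for the vertices, two ways to assign the plugs of
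$v_1$, two ways to assign the sockets of $r$, and $2^{d-1}$ ways to pass through
$v_2,\dots,v_d$. Again $d+1$ links are involved, so the probability is at most
$2k\sigma$.

\smallskip
The four bounds add up to $2k^2/t+3k\sigma$. Finally, since $s-1=a+t$,
\begin{equation}\label{sigma}
\sigma=\frac{a!\,t!}{s!}\sum_{d=0}^{a}2^d\binom{s-1-d}{t}
\le\frac{a!\,t!}{s!}\,2^s=\frac{2^s}{(t+k)\binom st}.
\end{equation}
The inequality holds because $2^d\binom{s-1-d}{t}$ counts the subsets of $\{1,\dots,s\}$
whose $(t+1)$-st smallest element is $s-d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-normal} and~\ref{thm-tc}]
For even $n$ all terms vanish, so let $n$ be odd. By Stirling's formula,
\begin{equation}\label{binom}
\binom st=2^k\binom{2t}{t}\prod_{i=1}^k\left(1-\frac{i}{2(t+i)}\right)
=\frac{2^s}{\sqrt{\pi t}}\left(1+\Ord{\frac{k^2}{n}}\right).
\end{equation}
Hence $\eps={\mathcal O}(k/\sqrt n)$, and by Proposition~\ref{prop-bounds} each of
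$N_{k,n}$, $T_{k,n}$ and $G_{k,n}$ equals $W_{k,n}(1+{\mathcal O}(k/\sqrt n))$.

The quotient $(t+k)!/\ell!$ is a product of $2k-1$ factors of the form
$n/2+{\mathcal O}(k)$. So \eqref{def-W} and \eqref{binom} give
\begin{equation}\label{asym-W}
W_{k,n}=\frac{n!}{k!\,2^{t+k}}\binom st\frac{(t+k)!}{\ell!}
=\frac{n!}{k!}\cdot\frac{2^t}{\sqrt{\pi t}}\left(\frac n2\right)^{2k-1}
\left(1+\Ord{\frac{k^2}{n}}\right).
\end{equation}
As $n!\,2^t/\sqrt{\pi t}=\sqrt2\,(\sqrt2/e)^nn^n(1+{\mathcal O}(1/n))$, the main term is
$2c_k(\sqrt2/e)^nn^{n+2k-1}$.
\end{proof}

\section{Counting Leaf-Labeled Normal and Tree-Child Networks}\label{sec-ll}

Let $\tilde N_{k,\ell}$ and $\tilde T_{k,\ell}$ be the numbers of leaf-labeled normal and
tree-child networks with $\ell$ leaves and $k$ reticulation vertices. These networks have
$n=2\ell+2k-1$ vertices. As in \cite{MSW,FGM1}, we pass from one labeling to the other by
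ruling out symmetries.

\begin{lemma}\label{lem-rigid}
An automorphism of a tree-child network that fixes all leaves is the identity.
\end{lemma}

\begin{proof}
Each non-leaf vertex is the only parent of one of its children, and is therefore fixed
if its children are. Now use induction from the leaves upwards.
\end{proof}

From a vertex-labeled tree-child network we get a leaf-labeled one by replacing the leaf
labels by their ranks and erasing the other labels. By Lemma~\ref{lem-rigid}, each
leaf-labeled tree-child network is obtained $\binom n\ell(n-\ell)!=n!/\ell!$ times. Thus
\begin{equation}\label{transfer}
\tilde N_{k,\ell}=\frac{\ell!}{n!}N_{k,n}\qquad\text{and}\qquad
\tilde T_{k,\ell}=\frac{\ell!}{n!}T_{k,n}.
\end{equation}

\begin{theo}\label{thm-leaf}
As $\ell\to\infty$ with $1\le k=o(\sqrt\ell)$, both $\tilde N_{k,\ell}$ and
$\tilde T_{k,\ell}$ are equal to
\[
2^{3k-1}c_k\left(\frac2e\right)^{\ell}\ell^{\ell+2k-1}
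\left(1+\Ord{\frac{k}{\sqrt\ell}}\right).
\]
\end{theo}

\begin{proof}
Insert $t=\ell+k-1$ and $n/2=\ell+k-1/2$ into \eqref{asym-W}. By \eqref{transfer} and
Proposition~\ref{prop-bounds}, both numbers are
\[
\frac{\ell!}{k!}\cdot\frac{2^{\ell+k-1}}{\sqrt{\pi\ell}}\,\ell^{2k-1}
\left(1+\Ord{\frac{k}{\sqrt\ell}}\right).
\]
The claim follows from Stirling's formula, since $2^{3k-1}c_k=2^{k-1}\sqrt2/k!$.
\end{proof}

\section{Conclusion}\label{sec-con}

We have squeezed the numbers of normal, tree-child and general vertex-labeled networks
between $(1-\eps)W_{k,n}$ and the product $W_{k,n}$. The proof also shows why the three
classes agree to first order. Violations of the tree-child condition involve at most two
links and have probability ${\mathcal O}(k^2/n)$. Cycles and shortcuts may be long, but
the single sum \eqref{sigma} bounds their probability by ${\mathcal O}(k/\sqrt n)$.

We have not rederived the exact generating functions and second-order terms for $k\le3$
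from \cite{FGM1,FGM2}. The latter do, however, provide a check. For fixed $k$, the sum in
\eqref{sigma} counts asymptotically half of all subsets of $\{1,\dots,s\}$, so that
$\sigma\sim\sqrt{\pi/(2n)}$. Our bounds $k\sigma$ for cycles and $3k\sigma$ for cycles and
shortcuts together then match the relative second-order terms
$-k\sqrt{\pi/(2n)}$ and $-3k\sqrt{\pi/(2n)}$ which those papers found for $T_{k,n}$ and
$N_{k,n}$.

Finally, Lemma~\ref{lem-rigid} fails for general networks, so that their leaf-labeled
count requires an additional argument; for this we refer to \cite{Ma,YZ1}.

\end{document}
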